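\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheoremstyle{Restated}{7pt}{7pt}{\itshape}{}{\bfseries}{.}{ }{\thmname{#1}\thmnote{ \bfseries #3}}
\theoremstyle{Restated}
\newtheorem{thmn}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ctop}{\chi_{\mathrm{top}}}

\begin{document}

\title{Elliptic Modular Surfaces That Are Quotients of Products of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flapan and Garbagnati showed that certain cyclic quotients of the square of a hyperelliptic curve are elliptic modular surfaces. We determine, with finitely many possible exceptions, all elliptic modular surfaces birational to a quotient $(C_1\times C_2)/G$, for arbitrary curves and an arbitrary finite group acting diagonally. They form seven explicit series. For abelian groups and Kodaira dimension one, the classification has no exceptions.
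\end{abstract}
\maketitle

\section{Introduction}
Let $C$ be the complex hyperelliptic curve $y^2=x^N+1$, and let the group $\mu_N$ of $N$-th roots of unity act on $C\times C$ by $(x_1,x_2)\mapsto(\zeta^{-1}x_1,\zeta x_2)$. For $N=3^c$, the quotient appears in Schreieder's work on Hodge numbers \cite{Sc}. Flapan \cite{F1,F2} proved that for $c\ge2$ its minimal resolution is an elliptic modular surface in the sense of Shioda \cite{Sh}. Garbagnati \cite{Ga} extended this to every $N\ge3$ by recognizing the surface as a cyclic base change of a rational elliptic surface.

We call a surface a \emph{product-quotient} if it is birational to $(C_1\times C_2)/G$, where $C_1,C_2$ are smooth projective curves and $G$ is a finite group acting diagonally. Elliptic surfaces of this kind also occur in the study of Mordell--Weil ranks. Berger \cite{B1,B2} builds towers of them from pencils with separated variables, and the cyclic base changes of the Legendre family are known examples \cite{CHU,Ul}. In these works the curves and the group, or at least the shape of the pencil, are given in advance.

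Here we ask which elliptic modular surfaces are product-quotients, making no assumption on the curves or on the group. The answer involves the two elliptic curves
\[
\cL_s\colon\ y^2=x(x-1)(x-s),\qquad\qquad \cE_s\colon\ y^2=(x^2-1)(x^2-s)
\]
and the Chebyshev polynomials $T_N$, defined by $T_N\big(\frac{r+r^{-1}}2\big)=\frac{r^N+r^{-N}}2$. For $N\ge1$, each line of Table \ref{table} defines relatively minimal elliptic surfaces over the $t$-line: substitute the given function for $s$, and take the quadratic twist by any of the listed $h$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Series&Curve&$s$&$h$\\
\hline
1&$\cE_s$&$1-t^N$&$1,\ t$\\
2&$\cL_s$&$t^N$&$1,\ t$\\
3&$\cE_s$&$t^N$&$1,\ t$\\
4&$\cE_s$&$4t^N/(1+t^N)^2$&$1,\ t$\\
\hline
5&$\cE_s$&$(T_N(t)-1)/(T_N(t)+1)$&$1,\ t\pm1,\ t^2-1$\\
6&$\cL_s$&$(T_N(t)-1)/(T_N(t)+1)$&$1,\ t\pm1,\ t^2-1$\\
7&$\cE_s$&$2/(1\pm T_N(t))$&$1$\\
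\hline
\end{tabular}
\medskip
\caption{The seven series}\label{table}
\end{table}

All of these surfaces are elliptic modular and are product-quotients (Proposition \ref{exist}). Our main result is the converse.

\begin{thmn}[\ref{main}]
An elliptic modular surface with $p_g>1728$ is a product-quotient if and only if it is isomorphic to a surface in Table \ref{table}.
\end{thmn}

For abelian groups we treat every surface of Kodaira dimension one.

\begin{thmn}[\ref{abelian}]
An elliptic modular surface of Kodaira dimension one is a product-quotient with $G$ abelian if and only if it is isomorphic to a surface in Series 1, 2 or 3, or in Series 4 with $h=1$.
\end{thmn}

The surfaces of Flapan and Garbagnati are birational to $(y_1^2-1)(y_2^2-1)=t^N$, where $t=x_1x_2$. They therefore make up Series 1 with $h=1$.

An elliptic modular surface that is a product-quotient has base $\PP^1$ (see Section \ref{canonical}), so its group has index at most $12(p_g+1)$ in $PSL(2,\ZZ)$. Hence Theorem \ref{main} leaves only finitely many surfaces undecided. We do not know whether nonabelian groups give further examples with $2\le p_g\le1728$, and we make no claim that the bound is sharp. Groups that exchange the two factors are not considered.

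The paper is organized as follows. Section \ref{construction} realizes the seven series as quotients. In Section \ref{canonical} we bound the number of points in which an elliptic fiber meets the exceptional curves of the quotient. This is used in Section \ref{fibration} to show that, after a base change of degree at most two, the elliptic fibration has separated variables. Section \ref{fibers} locates the singular fibers and Section \ref{jinv} determines the $j$-invariant. In Section \ref{classification} we determine the quadratic twists and prove both theorems.

\section{Construction of the Surfaces}\label{construction}

\subsection{Preliminaries on Elliptic Modular Surfaces}
Let $S\to B$ be the elliptic modular surface attached to a finite index subgroup $\Gamma\subset SL(2,\ZZ)$ with $-\mathrm{Id}\notin\Gamma$. Write $\overline\Gamma$ for the image of $\Gamma$ in $PSL(2,\ZZ)$. We use the following facts from \cite[\S4 and Theorem 5.1]{Sh}.
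\begin{itemize}
\item[(M1)] The fibers over cusps have type $I_w$ or $I_w^*$ with $w\ge1$, those over elliptic points have type $IV^*$, and all others are smooth. At an elliptic point, $j$ has a simple zero. At a point with smooth fiber the period map is locally biholomorphic, so $j$ has ramification index $3$, $2$ or $1$ according as its value is $0$, $1728$ or neither.
\item[(M2)] The group of sections of $S\to B$ is finite.
\end{itemize}
The next fact is immediate from the definition, by passing to a subgroup of $\Gamma$ or multiplying the lift $\overline\Gamma\to\Gamma$ by a sign character.
\begin{itemize}
\item[(M3)] The pullback of $S$ along a connected cover branched only over cusps is elliptic modular. If there are no elliptic points, so is any quadratic twist ramified only at cusps.
\end{itemize}
We refer to \cite{Mi} for general facts on elliptic surfaces. In particular, distinct torsion sections are disjoint, and two elliptic surfaces with section and with the same nonconstant $j$-invariant differ by a quadratic twist. That twist is unramified wherever both surfaces are semistable.

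The curves $\cL_s$ and $\cE_s$ define the elliptic modular surfaces of a lift of $\overline{\Gamma(2)}$ and of $\Gamma_1(4)$. Their fibers at $s=0,1,\infty$ are $I_2,I_2,I_2^*$ and $I_1,I_4,I_1^*$ respectively. A Weierstrass form of $\cE_s$ is
\begin{equation}\label{weier}
y^2=x\big(x^2+2(1+s)x+(1-s)^2\big).
\end{equation}

\subsection{The Seven Series as Quotients}
\begin{lem}\label{criterion}
Let $K$ be the function field of a surface and let $u,v\in K$. Suppose that $K\subset L_1L_2$ for finite Galois extensions $L_1/\CC(u)$ and $L_2/\CC(v)$. Then the surface is a product-quotient. If both extensions are abelian, $G$ can be taken abelian.
\end{lem}
\begin{proof}
The elements $u,v$ are algebraically independent, so $L_1L_2$ is the function field of a product of curves. The field $K$ is the fixed field of a subgroup of $\mathrm{Gal}(L_1/\CC(u))\times\mathrm{Gal}(L_2/\CC(v))$.
\end{proof}

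\begin{prop}\label{exist}
Every surface in Table \ref{table} is elliptic modular and is a product-quotient. In Series 1--3, and in Series 4 with $h=1$, the group can be taken abelian.
\end{prop}

\begin{proof}
In each case $t\mapsto s$ is branched only over $0,1,\infty$, and the zeros and poles of $h$ are cusps. So the surface is elliptic modular by (M3). Let $K=\CC(t,x,y)$ be its function field, where $y^2$ is $h$ times the cubic or quartic in $x$. We apply Lemma \ref{criterion}.

\emph{Series 1--3.} The equation has the form $y^2=h\,(P(x)+t^NQ(x))$. Put $u=x$ and $v=t^NQ(x)/P(x)$. Then $t^N=vP(u)/Q(u)$ and $y^2=hP(u)(1+v)$. So we may take for $L_1,L_2$ Kummer extensions of $\CC(u),\CC(v)$.

\emph{Series 4.} Put $\rho=t^N$ and $z=y/(\sqrt h\,(x^2-1))$, so that $x^2+z^2=x^2z^2+s$. With $u=(1+\rho)xz/2$ and $v=\rho/u$ we get
\[
t^N=uv,\qquad (z\pm x)^2=\frac{4u(u\pm1)(1\pm v)}{(1+uv)^2}.
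\]
Thus $K$ lies in a compositum of Kummer extensions of $\CC(u)$ and $\CC(v)$. We always have $u^2,v^2\in K$, and $u,v\in K$ if $h=1$.

\emph{Series 5 and 6.} Write $t=(r+r^{-1})/2$, $\rho=r^N$ and $\kappa=(\rho-1)/(\rho+1)$. Then $s=\kappa^2$ and $\sqrt h\in\CC(\sqrt r)$. In Series 5 put $u=\rho(x-\kappa)/(x+\kappa)$ and $v=\rho^2/u$. Then
\begin{equation}\label{five}
(u-1)(v-1)=(\rho-1)^2\,\frac{x^2-1}{x^2-s}.
\end{equation}
In Series 6 put $u=(\kappa+x)/(\kappa-x)$ and $v=\rho/u$. Then
\begin{equation}\label{six}
x(x-1)(x-s)=\kappa^2(1-x)^2\cdot\frac{u-1}{u+1}\cdot\frac{v-1}{v+1}.
\end{equation}
In both cases $\sqrt r$, $x$ and $y$ lie in a compositum of finite extensions of $\CC(u)$ and $\CC(v)$. The involution $r\mapsto r^{-1}$ of $\CC(r,x)$ inverts $u$ and $v$, so $u+u^{-1}$ and $v+v^{-1}$ lie in $K$.

\emph{Series 7.} Let $\mu$ be a variable and put $T=(\mu^2+\mu^{-2})/2$ and $c=(\mu-1)^2/(\mu+1)^2$. Consider the genus one curve
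\[
z_1^2=1-c^{-1}\xi^2,\qquad z_2^2=1-c\,\xi^2
\]
over $\CC(\mu)$. The two involutions sending $(\mu,\xi,z_1,z_2)$ to $(\mu^{-1},-\xi,z_1,z_2)$ and to $(-\mu^{-1},-\xi,z_2,z_1)$ commute and fix the point $(\xi,z_1,z_2)=(0,1,1)$. So they descend the curve to an elliptic curve $\cE'$ over $\CC(T)$. The invariant functions $x'=\xi^{-2}$ and $y'=2z_1z_2\xi^{-3}/(\mu^2-\mu^{-2})$ satisfy
\[
(T^2-1)\,y'^2=x'\Big(x'^2-2\,\frac{T+3}{T-1}\,x'+1\Big).
\]
By \eqref{weier}, this curve is isomorphic to $\cE_s$ with $s=2/(1+T)$. The map $(x',y')$ is an isogeny. Its covering group consists of the even sign changes of $(\xi,z_1,z_2)$, so its kernel is $\cE'[2]$. Hence $\cE'\cong\cE_{2/(1+T)}$.

Now put $w=(1+\xi)/(1-\xi)$, $u=\mu w$ and $v=\mu/w$. The functions $u^2+u^{-2}$ and $v^2+v^{-2}$ are invariant under both involutions, and
\[
\mu^2=uv,\quad w^2=\frac uv,\quad z_1^2=\frac{4w(u-1)(v-1)}{(w+1)^2(\mu-1)^2},\quad z_2^2=\frac{4w(u+1)(v+1)}{(w+1)^2(\mu+1)^2}.
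\]
The base change $T=\pm T_N(t)$ requires only an $N$-th root of $\pm uv$ in addition, so Lemma \ref{criterion} applies.
\end{proof}

\begin{rem}\label{pullback}
Substitute $t=(r+r^{-1})/2$. By \eqref{five} and \eqref{six}, the $j$-invariants of Series 5 and 6 become those of $\cL_{r^{2N}}$ and $\cE_{r^{2N}}$ respectively. That of Series 7 becomes the $j$-invariant of $\cE_{4\rho/(1+\rho)^2}$ with $\rho=\pm r^N$.
\end{rem}

\section{The Canonical Bundle of the Quotient}\label{canonical}
For the rest of the paper, $S\to B$ is an elliptic modular surface of Kodaira dimension one that is birational to $Y=(C_1\times C_2)/G$. After dividing by the kernels of the two actions, we may assume that $G$ acts faithfully on each curve. Then $\lambda\colon C_1\times C_2\to Y$ is \'etale over the smooth locus of $Y$, and the singular points of $Y$ are cyclic quotient singularities.

Let $\pi\colon X\to Y$ be the minimal resolution and $E$ its reduced exceptional divisor. The connected components of $E$ are chains of smooth rational curves of self-intersection at most $-2$, which we call \emph{strings}. As $S$ is the unique minimal model, there is a birational morphism $\varepsilon\colon X\to S$. Let $F$ be a general fiber of $f\colon X\to B$, and $\Phi_i$ a general fiber of $X\to D_i\coloneqq C_i/G$. Thus $\Phi_1\cong C_2$ and $\Phi_2\cong C_1$. With $g_i$ the genus of $C_i$, put
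\[
n=p_g(S)-1,\qquad e=E\cdot F,\qquad d_i=\Phi_i\cdot F,\qquad \theta_i=\frac{2g_i-2}{|G|},\qquad k_i=\theta_id_i.
\]

The fibrations $X\to D_i$ are isotrivial and $f$ is not, so $F$ dominates $D_i$. Elliptic curves with varying moduli cannot all dominate one curve of positive genus. Hence $D_i\cong\PP^1$ and $d_i\ge2$. It follows that $h^{1,0}(X)=0$, so $B\cong\PP^1$ and $K_S\sim nF$ with $n\ge1$. Adjunction on $\Phi_2$ and $\Phi_1$ gives
\begin{equation}\label{adj}
2g_1-2\ge nd_2,\qquad 2g_2-2\ge nd_1.
\end{equation}
In particular $g_1,g_2\ge2$. As in \cite[Section 4]{BP}, a smooth rational curve on $X$ that is not in $E$ must then meet $E$ in at least three points. Otherwise its preimage in $C_1\times C_2$ would contain a rational curve.

\begin{prop}\label{bound}
We have $0<k_1+k_2<e<24+48/n$.
\end{prop}

\begin{proof}
Numerically,
\begin{equation}\label{KY}
\theta_1\Phi_1+\theta_2\Phi_2\equiv\pi^*K_Y\equiv K_X+\Delta,
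\end{equation}
where $\Delta$ is supported on $E$ and has coefficients in $[0,1)$. Intersecting with $F$ gives the first two inequalities.

Consider a singular point of type $\frac1m(1,c)$, with string of length $\ell$ and self-intersections $-b_1,\dots,-b_\ell$. Let $0<c,c'<m$ with $cc'\equiv1 \pmod m$. By \cite[Section 1]{BP}, summing over the singular points,
\begin{align*}
K_X^2&=\frac{8(g_1-1)(g_2-1)}{|G|}-\sum\Big(-2+\frac{2+c+c'}m+\sum_i(b_i-2)\Big),\\
\ctop(X)&=\frac{4(g_1-1)(g_2-1)}{|G|}+\sum\Big(\ell+1-\frac1m\Big).
\end{align*}
Hence $2\ctop(X)-K_X^2>K_X\cdot E+2L$, where $L$ is the number of irreducible components of $E$.

Factor $\varepsilon$ as $X=X_\nu\to\dots\to X_0=S$, where $X_i\to X_{i-1}$ blows up a point $P_i$. Let $Z_i$ and $Z_i'$ be the total and strict transforms on $X$ of its exceptional curve. Let $m_i$ be the multiplicity at $P_i$ of the pushforward of the divisor $E$. Put $\delta_i=1$ if $Z_i'\subset E$ and $\delta_i=0$ otherwise. Then $K_X\sim nF+\sum Z_i$ and $Z_i\cdot E=m_i-\delta_i$, while $L\ge\sum\delta_i$. Since $K_X^2=-\nu$ and $\ctop(X)=12(n+2)+\nu$, we obtain
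\[
24(n+2)>ne+\sum_i(m_i+\delta_i-3).
\]
It remains to show that $m_i+\delta_i\ge3$ for all $i$.

Let $j\ge i$ index the last blow-up over $P_i$. Then $Z_j=Z_j'$ is a $(-1)$-curve, so $\delta_j=0$ and $m_j=Z_j\cdot E\ge3$. If $m_i\le1$, then near the preimage of $P_i$ the pushforward of $E$ to each later surface would lie in a normal crossing divisor. This would give $m_j\le2$. So $m_i\ge2$ for all $i$, which settles the case $\delta_i=1$.

If $\delta_i=0$, then $Z_i'$ meets $E$ in at least three points. Their images are distinct points of the exceptional curve in $X_i$. Each of them lies on the pushforward of $E$. This is clear if the point is never blown up, and follows from the previous paragraph if it is. Thus $m_i\ge3$.
\end{proof}

\section{The Elliptic Fibration $f\colon X\to\PP^1$}\label{fibration}
A rational function on $C_1\times C_2$ whose divisor is supported on fibers of the two projections has the form $a(x_1)b(x_2)$. If such a function is $G$-invariant, then $G$ acts on $a$ through a character and on $b$ through the inverse character.

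\begin{defn}
We say that $f$ is \emph{separated} if there is a coordinate $r$ on $B$ such that $0$ and $\infty$ are cusps and $r=a(x_1)b(x_2)$ on $C_1\times C_2$.
\end{defn}

Pencils of this form are the starting point of Berger's construction \cite{B1}. We show that they are forced on us.

\begin{prop}\label{sepab}
If $G$ is abelian, then $f$ is separated.
\end{prop}

\begin{proof}
We have $H^0(K_X)=\bigoplus_\chi H^0(K_{C_1})^\chi\otimes H^0(K_{C_2})^{\chi^{-1}}$, summed over the characters of $G$. The ratio of two canonical forms is a function on $B$, so it cannot be a nonconstant function on $D_i$. Hence each summand has dimension at most one. As $p_g\ge2$, two summands are nonzero, and the ratio of their generators is a nonconstant function $\phi$ on $B$. Its divisor on $C_1\times C_2$ is supported on fibers of the projections. Choose a coordinate $r$ on $B$ that vanishes at a zero of $\phi$ and is infinite at a pole of $\phi$. Then $r=a(x_1)b(x_2)$.

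For $g\in G$, the map $(g,1)$ induces an automorphism of $S$. It multiplies $r$ by $\psi(g)$, where $\psi$ is the character of $a$. We have $\psi\ne1$, because these maps do not all fix $\phi$. So $j$ is ramified at $r=0$, and $0$ is not an elliptic point.

Suppose that the fiber of $S$ over $0$ is smooth. Its strict transform has genus one, so it is not in $E$. By symmetry we may assume that it is the image of $\{x_1\}\times C_2$ for a zero $x_1$ of $a$. This zero is simple because the fiber is reduced. As $g_2\ge2$, some $g\ne1$ fixes $x_1$, and $\psi(g)\ne1$ because $a$ is a local coordinate at $x_1$. Now $(g,1)$ is the identity on the fiber over $0$, so the local period map is invariant under $r\mapsto\psi(g)r$. This contradicts (M1). Hence $0$ is a cusp, and likewise so is $\infty$.
\end{proof}

\begin{prop}\label{sepgen}
If $p_g(S)>1728$, then either $f$ is separated or the following holds. There are a subgroup $G^+\subset G$ of index two and a coordinate $t$ on $B$ with cusps at $\pm1$ and $\infty$, such that the pullback $S^+$ of $S$ along $t=(r+r^{-1})/2$ is birational over $S$ to $(C_1\times C_2)/G^+$ and $r=a(x_1)b(x_2)$. The elements of $G\setminus G^+$ exchange the zeros and poles of $a$.
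\end{prop}

\begin{proof}
\emph{Step 1: a large cyclic subgroup.} We have $n\ge1728$, so $k_1+k_2<24$ by Proposition \ref{bound}. We may assume $k_2<12$. Since $e>0$, some component $E'$ of $E$ dominates $B$. Then $K_X\cdot E'\ge n$, so $E'^2\le-(n+2)$, and the singular point below $E'$ has order at least $n+2$. Thus each $C_i$ has a point whose stabilizer has order at least $1730$.

By Riemann--Hurwitz, $\theta_i=-2+\sum(1-1/m_j)>0$, where the $m_j$ are the branching orders of $C_i\to D_i$. With four or more terms this is at least $\frac16$. With three terms it is at least $1-\frac12-\frac13-\frac1{1730}$. So $\theta_i\ge\frac16-\frac1{1730}>\frac17$, and therefore
\[
d_1<168,\qquad d_2\le72.
\]
Choose $x_1\in C_1$ with stabilizer $\langle g\rangle$ of order $m\ge1730$. The curve $R\subset X$ coming from $\{x_1\}\times C_2$ has multiplicity $m$ in a fiber of $X\to D_1$. Hence $mR\cdot F\le d_1<m$, and $R$ lies in a fiber of $f$. This gives
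\[
|G|/m=R\cdot\Phi_2\le F\cdot\Phi_2\le72.
\]

\emph{Step 2: the map $\gamma=(g,1)$ preserves the pencil.} Let $\widetilde F=\lambda^*\pi_*F$. The divisor $\gamma\widetilde F$ is invariant under the diagonal action of $\langle g\rangle$, which is free in codimension one. So $\lambda_*\gamma\widetilde F$ is $m$ times an effective integral divisor. Let $F'$ be the strict transform of that divisor on $X$. As $F$ is general, no component of $F'$ is contracted by $\varepsilon$. By \eqref{KY},
\[
n\,F\cdot F'\le\pi^*K_Y\cdot F'=\frac1m\,K_{C_1\times C_2}\cdot\widetilde F=\frac{|G|}m(k_1+k_2)<72\cdot24\le n.
\]
Thus $F\cdot F'=0$, so $f$ is constant on each component of $\gamma\widetilde F$. Consequently $\gamma$ preserves the algebraic closure $\mathcal K$ of $\CC(B)$ in $\CC(C_1\times C_2)$.

\emph{Step 3: separation of variables.} The map $C_1\times C_2\dashrightarrow B$ is not a morphism, since $e>0$. So the curve with function field $\mathcal K$ is rational, and we can write $\mathcal K=\CC(\tau)$ with $\gamma^*\tau/\tau$ constant. For general $x_2$, the zeros of $\tau(\cdot,x_2)$ form a $g$-stable set of at most $d_2<m$ points. They therefore lie in the finite set of points with nontrivial stabilizer. The same holds for the poles. Hence $\tau$ is the product of a function of $x_1$ and a function of $x_2$, both nonconstant.

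The only fibers of $\tau$ that contain a curve $\{x\}\times C_2$ are those over $0$ and $\infty$. So $G$ preserves the set $\{0,\infty\}$. Let $G^+$ be the subgroup fixing both points, and let $r=a(x_1)b(x_2)$ be the least positive power of $\tau$ that is $G^+$-invariant. The fixed field of $G$ in $\mathcal K$ is $\CC(B)$. If $G=G^+$, then $r$ is a coordinate on $B$. Otherwise, after scaling, the elements outside $G^+$ invert $r$. They then invert $a$ up to a constant, and $t=(r+r^{-1})/2$ is a coordinate on $B$.

\emph{Step 4: the cusps.} Let $\psi$ be the character of $G^+$ on $a$, and let $H=\ker\psi$. Then $|H|\le\deg a=d_2/[G:G^+]$. By \eqref{adj},
\[
|\psi(G^+)|\ge|G|/d_2\ge n/\theta_1.
\]
Let $g'\in G^+$ generate $G^+/H$. By \cite{Ho}, an automorphism of a finite group $H$ has order at most $|H|$. So some power $z=g'^{\,o}$ with $1\le o\le d_2$ centralizes $H$, and is therefore central in $G^+$. Now
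\[
\theta_1d_2\le\tfrac12k_1\cdot7k_2<504,
\]
so $\omega=\psi(z)$ has order at least $n/(\theta_1d_2)>3$. The map $(z,1)$ acts on $(C_1\times C_2)/G^+$. Regarding $j$ as a function of $r$, we get $j(\omega r)=j(r)$.

Thus $j$ has ramification index at least $4$ at $r=0$ and $r=\infty$. The map to $B$ is unramified there, so these points lie over cusps by (M1). Finally, suppose $G\ne G^+$. The map $r\mapsto t$ is ramified at $\pm1$ and unramified at $\pm\omega$. So on $B$, the function $j$ has twice the ramification index at $t=\pm1$ that it has at another point with the same value. By (M1), this is possible only at a cusp.
\end{proof}

In the second case of Proposition \ref{sepgen}, the surface $S^+$ is elliptic modular by (M3), it has Kodaira dimension one, and its fibration is separated.

\section{The Singular Fibers}\label{fibers}
In this section and the next, we assume that $f$ is separated, with $r=a(x_1)b(x_2)$. Put $C_1^\circ=a^{-1}(\CC^*)$ and $C_2^\circ=b^{-1}(\CC^*)$.

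The base points of $r$ are the points where one of $a,b$ has a zero and the other has a pole. At such a point, choose local coordinates in which $a$ and $b$ are monomials. The stabilizer acts diagonally in these coordinates, so locally $X$ is toric and $r$ is a character. Since $r$ is a morphism on $X$, it has order zero on exactly one curve of the string, and it restricts to a power map on that curve. The rest of the string lies over $0$ and $\infty$.

Let $E_0$ and $E_\infty$ be the unions of these horizontal curves over the base points with $a=0$ and with $a=\infty$ respectively. Put $U_0=E_0\cap F$, $U_\infty=E_\infty\cap F$ and $U=U_0\sqcup U_\infty$, so that $|U|=e$. We call a component of a fiber over $\CC^*$ \emph{principal} if it is not contained in $E$.

\begin{lem}\label{torsion}
The set $U$ consists of torsion points, each fixed by the monodromy around every point of $\CC^*$. Every principal component has multiplicity one and meets both $E_0$ and $E_\infty$. The morphism $\varepsilon$ is an isomorphism over $\CC^*$.
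\end{lem}

\begin{proof}
After a base change $r=\tau^m$, the curves in $E_0\cup E_\infty$ split into sections. These are torsion by (M2) and (M3), hence disjoint in the minimal model. The base change is \'etale over $\CC^*$. This proves the first claim, and shows that $\varepsilon(E_0)$ and $\varepsilon(E_\infty)$ are disjoint over $\CC^*$.

A principal component over $r_0$ comes from a component of $\{ab=r_0\}\subset C_1^\circ\times C_2^\circ$. This curve is reduced, because $ab$ has isolated critical points there. On each of its components $a$ is nonconstant, so on the closure $a$ takes the values $0$ and $\infty$. This proves the second claim. Hence $\varepsilon$ contracts no principal component. Since $E$ contains no $(-1)$-curve, the last claim follows.
\end{proof}

\begin{lem}\label{nodes}
All singular fibers over $\CC^*$ are of type $I_w$. The critical points of $a$ on $C_1^\circ$ and of $b$ on $C_2^\circ$ have ramification index two. Each pair of such critical points lies in a singular fiber. Either it has trivial stabilizer and gives a node of the fiber, or it has stabilizer of order two and gives a single $(-2)$-curve. All other points of $C_1^\circ\times C_2^\circ$ have trivial stabilizer and give smooth points of the fibers.
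\end{lem}

\begin{proof}
Near a point of $C_1^\circ\times C_2^\circ$, choose coordinates in which $\log a$ and $\log b$ are $z_1^{p_1}$ and $z_2^{p_2}$ up to additive constants. The fiber is $z_1^{p_1}+z_2^{p_2}=0$. The stabilizer fixes $a$ and $b$, so it acts diagonally and its order $m$ divides $p_1$ and $p_2$. This proves the last statement.

By Lemma \ref{torsion} and (M1), each singular fiber over $\CC^*$ has type $I_w$, $I_w^*$ or $IV^*$, with $w\ge1$. In particular it has normal crossings. Suppose $m\ge2$. Near the string, the principal components form the closure of a level set of the toric character $z_1^{p_1}/z_2^{p_2}$. If this character has order zero on some curve of the string, they meet the string only along that curve. Otherwise they meet the string in a single torus-fixed point, which by normal crossings lies on only one of its curves. In either case, only one curve of the string meets principal components.

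In an additive fiber, the multiple components lie in $E$ and have connected union, so they lie in one string. This excludes $IV^*$, where they do not form a chain. In $I_w^*$, each of the two ends of the chain of double components meets two simple components, at most one of which is in the string. So two different curves of the string meet principal components, which is impossible. Thus the singular fibers are of type $I_w$.

Now let $p_1,p_2\ge2$. If $m=1$, the point is singular on the fiber, so it is a node and $p_1=p_2=2$. If $m\ge2$, the string is a proper subchain of a cycle. It meets the principal components in two points, one at each end. So it is a single $(-2)$-curve, $m=2$, and $p_1=p_2$. This curve has multiplicity $p_1/2$ in the fiber, so again $p_1=p_2=2$. Both $a$ and $b$ have critical points, because $\ctop(C_i^\circ)<0$. Hence every critical point has index two.
\end{proof}

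Let $\Sigma\subset\CC^*$ be the set of cusps other than $0$ and $\infty$, and let $M=|\Sigma|$.

\begin{prop}\label{coset}
The set $\Sigma$ is a coset of $\mu_M$. If a fiber over $\Sigma$ has type $I_w$ and has $c$ components in $E$, then these components are disjoint and $e=4w-6c$. In particular $w\le e\le4w$.
\end{prop}

\begin{proof}
There are no elliptic points by Lemma \ref{nodes}, so $\deg j=-6\ctop(\CC^*\setminus\Sigma)=6M$. Let $S_m$ be the pullback of $S$ along $r=\tau^m$. Then $\chi(\mathcal O_{S_m})\ge mM/2$.

Choose a smooth model of $S_m$ that maps to $D_1$, and let $\Phi$ be a general fiber of that map. It has degree $\deg b$ over the $\tau$-line, and it compactifies an \'etale cover of $C_2^\circ$ of degree $m$. Adjunction and the canonical bundle formula give
\[
-m\,\ctop(C_2^\circ)\ge-\ctop(\Phi)\ge\Big(\frac{mM}2-2\Big)\deg b.
\]
Letting $m\to\infty$, we see that $b$ has at least $\frac M2\deg b$ critical points on $C_2^\circ$.

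Let $\mathcal A,\mathcal B\subset\CC^*$ be the sets of critical values of $a$ and $b$. They are nonempty, and $\mathcal A\mathcal B\subset\Sigma$ by Lemma \ref{nodes}. So $|\mathcal B|\le M$. Each value in $\mathcal B$ accounts for at most $\frac12\deg b$ critical points. Hence $|\mathcal B|=M$ and each value accounts for exactly $\frac12\deg b$ of them. The same holds for $a$. Now $\alpha\mathcal B=\Sigma$ for all $\alpha\in\mathcal A$, so the stabilizer of $\Sigma$ in $\CC^*$ has at least $M$ elements. Thus $\Sigma$ is a coset of $\mu_M$.

For general $r_0$, the curve $\{ab=r_0\}\subset C_1^\circ\times C_2^\circ$ is an \'etale cover of $F\setminus U$ of degree $|G|$. Riemann--Hurwitz for the map $a$ from this curve to $\CC^*$ gives $e|G|=M\deg a\deg b$. On the other hand, each $r_0\in\Sigma$ has $M$ factorizations in $\mathcal A\mathcal B$. So there are $\frac14M\deg a\deg b=\frac14e|G|$ pairs of critical points over $r_0$. By Lemma \ref{nodes} they form $c$ orbits of size $|G|/2$, which give disjoint curves, and $w-2c$ free orbits. Hence $e/4=(w-2c)+c/2$, with $0\le c\le w/2$.
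\end{proof}

\section{The $j$-Invariant}\label{jinv}
Scale $r$ so that $\Sigma=\mu_M$.

\begin{prop}\label{jprop}
The $j$-invariant of $S$ is that of one of the curves
\[
\cE_{1-r^{\pm M}},\qquad \cL_{r^M},\qquad \cE_{r^M},\qquad \cE_{4\rho/(1+\rho)^2}\quad(M=2N,\ \rho=\pm r^N).
\]
Consequently $S$ is isomorphic to a surface in Series 1--4.
\end{prop}

\begin{proof}
Uniformize the $s$-line by $\overline{\Gamma(2)}$ so that $s=0$ and $s=1$ are the cusps $\infty$ and $0$. This uniformizes the cover $s=r^M$ by a subgroup $\overline\Gamma_M\subset\overline{\Gamma(2)}$. The stabilizer of the cusp $\infty$, which lies over $r=0$, is generated by $A^M$ with $A=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$. For $k\in\ZZ$, the stabilizer of the cusp $2k$ is generated by $1+V_k$, where
\[
V_k(\xi_1,\xi_2)=(4k\xi_2-2\xi_1)\,(2k,1).
\]
As $k$ runs modulo $M$, these cusps give the points of $\mu_M$.

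The groups $\overline\Gamma$ and $\overline\Gamma_M$ are torsion-free and both uniformize $\CC^*\setminus\mu_M$. So the identity of this curve lifts to an element $g\in PSL(2,\mathbb R)$ with $g\overline\Gamma_Mg^{-1}=\overline\Gamma$. It preserves the set $\PP^1(\QQ)$ of parabolic fixed points, and so is represented by a rational matrix of positive determinant. We may identify $H_1(F,\ZZ)$ with $\Lambda=g^{-1}\ZZ^2\subset\QQ^2$, on which the monodromy acts up to sign through $\overline\Gamma_M$. The homothety class of $\Lambda$ determines the $j$-invariant.

Scale $\Lambda$ so that it has a basis $(0,1),(p,q)$ with $p>0$ and $0\le q<1$. It contains $V_0(p,q)$, $V_1(0,1)$ and $V_1(p,q)$, which gives
\[
2p,\quad 8/p,\quad 8q/p,\quad 8q-8q^2/p\ \in\ \ZZ.
\]
There are ten solutions. The fiber at the cusp $2k$ is $I_{w_k}$ with $w_k=2pc_k^2$, where $(2k,1)$ is $c_k$ times a primitive vector of $\Lambda$. Explicitly, $c_k$ generates $\frac{2k}p\ZZ+(1-\frac{2kq}p)\ZZ$. In each case $w_k$ depends only on $k$ modulo $4$, as follows.
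\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c||c|c|}
\hline
$(p,q)$&$w_0,w_1,w_2,w_3$&$(p,q)$&$w_0,w_1,w_2,w_3$\\
\hline
$(\frac12,0)$&$1,1,1,1$&$(1,\frac12)$&$2,8,2,8$\\
$(\frac12,\frac12)$&$1,1,1,1$&$(8,0)$&$16,1,4,1$\\
$(1,0)$&$2,2,2,2$&$(2,\frac12)$&$4,1,16,1$\\
$(2,0)$&$4,4,4,4$&$(\frac12,\frac14)$&$1,16,1,4$\\
$(4,0)$&$8,2,8,2$&$(\frac12,\frac34)$&$1,4,1,16$\\
\hline
\end{tabular}
\end{center}
The four patterns containing $16$ and $1$ are excluded by Proposition \ref{coset}. The two patterns containing $8$ require $M$ to be even.

Each curve in the statement defines an elliptic modular surface with the same cusps as $S$, so it too comes from one of these lattices. The two curves $\cE_{1-r^{\pm M}}$ have $w_k=1$, and their $j$-invariants have different pole orders at $r=0$. The next two curves have $w_k=2$ and $w_k=4$. The last two have the two alternating patterns. So these curves account for all the remaining lattices.

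Finally, $S$ and these curves are semistable over $\CC^*$, so the twist is by $1$ or $r$. Inverting or scaling $r$ removes the signs.
\end{proof}

\section{The Classification}\label{classification}

\subsection{Torsion Points in Series 4}
Suppose that $f$ is separated and that the fibers over $\Sigma$ have types $I_8$ and $I_2$. After renumbering the cusps, we may take $\Lambda=4\ZZ\oplus\ZZ$. By Lemma \ref{torsion}, $U$ lies in the subgroup of $\QQ^2/\Lambda$ fixed by $1+V_0$ and $1+V_1$. This subgroup consists of the points
\[
[i,l]\coloneqq\Big(\frac i2,\ \frac i4+\frac l2\Big),\qquad i\in\ZZ/8\ZZ,\quad l\in\ZZ/2\ZZ.
\]
By the Tate uniformization, the component that a point $\xi$ meets at the cusp $2k$ is numbered by the multiple that $V_k\xi$ is of the primitive vanishing cycle, taken modulo $w_k$. For $\xi=[i,l]$ and $k=0,1,2$, these numbers are, up to sign,
\begin{equation}\label{comps}
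i\bmod 8,\qquad l\bmod2,\qquad i+4l\bmod8.
\end{equation}
Let $W=\{[0,0],[2,1],[4,0],[6,1]\}$ be the subgroup generated by $[2,1]$.

\begin{lem}\label{cosets}
The set $U$ consists either of all $[i,l]$ with $i$ even, or of all $[i,l]$ with $i$ odd. The subsets $U_0$ and $U_\infty$ are cosets of $W$. In the odd case, multiplication by $-1$ exchanges them.
\end{lem}

\begin{proof}
Proposition \ref{coset} gives $e=8$. It also shows that each $I_8$ has four principal components, in alternate positions, and that both components of each $I_2$ are principal. Every principal component meets $E_0$ and $E_\infty$.

Taking $k=0$, we find that $i$ maps each of $U_0,U_\infty$ bijectively onto the same coset of $2\ZZ/8\ZZ$. This gives the first claim. Taking $k=2$ shows that $i+4l$ is injective on $U_0$, so on $U_0$ the value of $l$ depends only on $i$ modulo $4$. Taking $k=1$ shows that $l$ is not constant on $U_0$. So $U_0$ is a coset of $W$, and hence so is $U_\infty$. Finally, $2[i,l]=[2i,0]\notin W$ when $i$ is odd.
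\end{proof}

\subsection{Arbitrary Groups}

\begin{thm}\label{main}
An elliptic modular surface with $p_g>1728$ is a product-quotient if and only if it is isomorphic to a surface in Table \ref{table}.
\end{thm}

\begin{proof}
One direction is Proposition \ref{exist}. For the other, $S$ has Kodaira dimension one and Proposition \ref{sepgen} applies. If $f$ is separated, we are done by Proposition \ref{jprop}.

Otherwise we apply Sections \ref{fibers} and \ref{jinv} to $S^+$ and $G^+$. The coset $\Sigma$ contains $\pm1$, so $\Sigma=\mu_{2N}$ for some $N$. The identity $j(r)=j(r^{-1})$ excludes the curves $\cE_{1-r^{\pm2N}}$, whose $j$-invariants have different pole orders at $0$ and $\infty$. By Proposition \ref{jprop} and Remark \ref{pullback}, $S$ has the same $j$-invariant as a surface in Series 5, 6 or 7. Both surfaces are semistable over $\CC\setminus\{\pm1\}$, so they differ by a twist by $1$, $t\pm1$ or $t^2-1$. It remains to show that in Series 7 this twist is trivial.

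In that case Lemma \ref{cosets} applies to $S^+$. The monodromy $\gamma$ of $S$ along a suitable loop around $t=1$, or around $t=-1$, has square $1+V_k$ for some $k$. So $\gamma=\pm(1+\frac12V_k)$. The covering involution of $S^+$ exchanges $E_0$ and $E_\infty$, so $\gamma$ exchanges $U_0$ and $U_\infty$. Since $\gamma$ fixes the origin, we are in the odd case of Lemma \ref{cosets}. For $i$ odd,
\[
\tfrac12V_k[i,l]=\Big(\frac{(k-1)i}2+kl\Big)(2k,1).
\]
If $k$ is even, this equals $[2k,1]\notin W$. Then $1+\frac12V_k$ exchanges $U_0$ and $U_\infty$, the sign is $+$, and the fiber of $S$ is $I_4$. If $k$ is odd, it is a multiple of $[4,0]\in W$. Then the sign is $-$ and the fiber of $S$ is $I_1^*$. These are the fibers of the untwisted surface of Series 7, because $T_N$ is unramified at $t=\pm1$. Hence the twist is trivial.
\end{proof}

\subsection{Abelian Groups}

\begin{thm}\label{abelian}
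An elliptic modular surface of Kodaira dimension one is a product-quotient with $G$ abelian if and only if it is isomorphic to a surface in Series 1, 2 or 3, or in Series 4 with $h=1$.
\end{thm}

\begin{proof}
By Propositions \ref{exist}, \ref{sepab} and \ref{jprop}, we need only exclude the case in which $G$ is abelian and $S$ is in Series 4 with $t=r$ and $h=r$. The fiber over $0$ is then $I_N^*$, with monodromy $-A^{2N}$. We have
\[
A^2[i,l]=[i,l]+(i+2l)[2,1].
\]
So $A^2$ preserves every coset of $W$ and is the identity on $W$. The monodromy preserves $U_0$, so we are in the even case of Lemma \ref{cosets}. Thus one of $U_0,U_\infty$ is $W$, and the monodromy at $0$ acts on it by $-1$. It follows that one of $E_0,E_\infty$ consists of two sections and a bisection.

We now show that $C_1^\circ/G\cong\CC^*$. Let $\varphi$ be a unit on this curve. Over $\CC^*$, the divisor of $\varphi$ on $X$ is supported on $E_0\cup E_\infty$. Its multiplicities define a function $\nu\colon U\to\ZZ$, which determines $\varphi$ up to a scalar because $F$ dominates $D_1$. The divisor has degree zero on every fiber component, so \eqref{comps} gives
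\[
\nu[i,0]=-\nu[i,1]=-\nu[i+4,1],\qquad \sum_{i\ \mathrm{even}}\nu[i,0]=0.
\]
The solutions form a group of rank one. Hence $C_1^\circ/G$ is $\PP^1$ with only two points removed. So the zeros of $a$ form one $G$-orbit, and so do its poles. The same argument applies to $b$.

As $G$ is abelian, $G\times G$ acts on $X$ and permutes the fibers of $f$. By the previous paragraph it is transitive on the components of $E_0$, and on those of $E_\infty$. So in each of these sets all components have the same degree over $B$, a contradiction.
\end{proof}

\end{document}
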